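# Nonnegative quadratic bisectional curvature: the Li–Wu–Zheng conjecture holds for threefolds and fails for fivefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Tam proved that a compact, locally irreducible Kähler manifold with nonnegative quadratic orthogonal bisectional curvature ($QB\ge0$) is Fano. Li, Wu and Zheng conjectured that it is homogeneous. We show that its pseudo-index is at least 3. This bound is sharp, and it proves the conjecture in dimension 3. We then disprove the conjecture in dimensions 5, 8, 9 and in every dimension $n\ge13$. The five-dimensional counterexample admits no metric with $QB>0$. Other counterexamples have $QB>0$ and trivial automorphism group.

## 1. Introduction

Let $(M^n,g)$ be a connected Kähler manifold with $n\ge2$. For a Hermitian endomorphism $A$ of $T=T^{1,0}_pM$, with unitary eigenbasis $e_i$ and eigenvalues $\xi_i$, put
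$$QB(A)=\sum_{i<j}R_{i\bar ij\bar j}(\xi_i-\xi_j)^2 .$$
We write $QB\ge0$ if this is always nonnegative; this is the condition NQOBC of [CT1]. We write $QB>0$ if it is positive for all non-scalar $A$. A *C-space* is a compact simply connected homogeneous Kähler manifold.

### Previous results

Chau and Tam [CT1, Theorems 4.1 and 4.2] proved the following for compact $M$ with $QB\ge0$.

* If $M$ is locally irreducible, then $h^{1,1}=1$ and $c_1(M)>0$. Thus $M$ is Fano, simply connected, and has $b_2=1$.
* In general, the universal cover is a product of compact irreducible factors and at most one noncompact factor. The latter is a flat $\mathbb C^k$ or a Riemann surface.

The expected final form of the first statement was the following.

**Conjecture** (Li–Wu–Zheng [LWZ, part 2 of the Conjecture]). *A compact, simply connected, locally irreducible Kähler manifold with $QB\ge0$ is biholomorphic to a C-space with $b_2=1$.*

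For $n=2$ it follows from Gu–Zhang [GZ]. The first non-symmetric C-space with $QB\ge0$ was found in [LWZ]. Chau and Tam [CT2] determined the sign of $QB$ for the homogeneous metric on every C-space with $b_2=1$. This disproved the two other conjectures of [LWZ] and left the one above open.

Later work concerns related curvature conditions.

* The condition $QB\ge0$ implies that the orthogonal Ricci curvature $\mathrm{Ric}^\perp$ is nonnegative. Under the *strict* condition $\mathrm{Ric}^\perp>0$, Ni–Wang–Zheng [NWZ] showed that a threefold is $\mathbb P^3$ or the quadric $\mathbb Q^3$. They also showed that a fourfold is $\mathbb P^2\times\mathbb P^2$ or is Fano with $b_2=1$ and pseudo-index at least 3.
* X. Wang [W], completing work of S. Zhang and X. Zhang, obtained a splitting of the universal cover under $\mathrm{Ric}^\perp\ge0$.
* Li–Petersen [LP] disproved a homogeneity conjecture of Ni–Zheng [NZ] for the *cross* quadratic bisectional curvature. Their examples have $b_2\ge2$, so they do not bear on the conjecture above.

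I know of no earlier proof of the conjecture, or counterexample to it, in any dimension $n\ge3$.

### New results

**Main Theorem.** *The Li–Wu–Zheng conjecture is true for $n=3$. It is false for $n=5,8,9$ and for every $n\ge13$.*

This follows from three more precise statements. The first strengthens the theorems of Chau and Tam.

**Theorem A.** *Let $(M^n,g)$ be compact Kähler with $QB\ge0$.*

1. *If $M$ is locally irreducible, then $-K_M\cdot C\ge3$ for every rational curve $C$.*
2. *If $M$ is locally irreducible and $n=3$, then $M$ is biholomorphic to $\mathbb P^3$ or $\mathbb Q^3$.*
3. *For $n=3$, the universal covers that occur are, up to biholomorphism, exactly*
$$\mathbb P^3,\quad \mathbb Q^3,\quad \mathbb P^2\times\Sigma,\quad \mathbb P^1\times\mathbb P^1\times\Sigma,\quad \mathbb P^1\times\mathbb C^2,\quad\mathbb C^3,$$
*where $\Sigma$ is $\mathbb P^1$, $\mathbb C$ or the disc.*

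The bound in (1) is attained by $\mathbb P^2$ and $\mathbb Q^3$. Parts (1) and (2) fail under $\mathrm{Ric}^\perp\ge0$, which holds on the flag threefold [NZ].

All our counterexamples carry metrics induced by the Fubini–Study metric. For $m\ge2$, let $\mathbb C^{2m+1}$ have unitary basis $e_0,e_1,f_1,\dots,e_m,f_m$, and put $\Omega=\sum_{j\ge1} e_j^*\wedge f_j^*$. The odd symplectic Grassmannian
$$Y_m=\{U\in \mathrm{Gr}(2,2m+1):\ \Omega|_U=0\}$$
is a hyperplane section in the Plücker embedding. It has dimension $4m-3$, and $Y_2$ is the quintic del Pezzo fivefold.

**Theorem B.** *The induced metric on $Y_m$ has $QB\ge0$. The manifold $Y_m$ is not homogeneous, and it admits no Kähler metric with $QB>0$.*

**Theorem C.** *The following manifolds are not homogeneous, and their induced metrics have $QB>0$:*

1. *certain smooth linear sections, of dimensions 8 and 9, of the spinor tenfold in $\mathbb P^{15}$;*
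2. *the Fermat cubic in $\mathbb P^{n+1}$, for every $n\ge14$;*
3. *the Fermat hypersurface of any degree $d\ge3$ in $\mathbb P^{n+1}$, for $n\ge2(d-1)^{2d-2}+2(d-1)$.*

*In (2) and (3), all nearby hypersurfaces also have $QB>0$, and a general one has trivial automorphism group. For odd $n$ they are not homotopy equivalent to any C-space.*

By the Lefschetz theorem, all manifolds in Theorems B and C are simply connected with $b_2=1$. Hence they are de Rham irreducible, and locally irreducible since the metrics are real analytic. As $Y_2$ and $Y_4$ have dimensions 5 and 13, the Main Theorem follows.

The dimensions $4,6,7,10,11,12$ are not decided here. In particular, the least dimension of a counterexample is 4 or 5.

## 2. The form $QB$ on projective submanifolds

Matrix norms are Hilbert–Schmidt norms. Since
$$QB(A)=\sum_i \mathrm{Ric}_{i\bar i}\,\xi_i^2-\sum_{i,j}R_{i\bar ij\bar j}\,\xi_i\xi_j=\langle \mathrm{Ric},A^2\rangle-R(A,A),\tag{1}$$
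$QB$ is a quadratic form in $A$ (cf. [CT2]). It is unchanged when a scalar is added to $A$.

For a complex symmetric bilinear form $q$ on $T$, written as a matrix in any unitary basis, put
$$E_q(A)=\tfrac12|qA-(qA)^{t}|^2 .$$
In an eigenbasis of $A$ this equals $\sum_{i<j}|q(e_i,e_j)|^2(\xi_i-\xi_j)^2$. For a vector-valued form, we sum over its components in a unitary basis. We identify a quadratic polynomial with its Hessian.

Give projective space the metric with potential $\log(1+|z|^2)$. Near any point, in suitable unitary coordinates, a submanifold $M^n$ is a graph
$$[\,1:x:\tfrac12h(x,x)+O(|x|^3)\,],\qquad x\in T,$$
where $h$ is its second fundamental form. The Gauss equation gives $R_{i\bar ij\bar j}=1-|h(e_i,e_j)|^2$ for $i\ne j$. Therefore
$$QB(A)=n|A|^2-(\operatorname{tr}A)^2-E_h(A).\tag{2}$$

**Lemma 1.**

(a) *If $\lambda_1\ge\lambda_2$ are the two largest singular values of $q$, then $E_q(A)\le(\lambda_1^2+\lambda_2^2)|A|^2$.*

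(b) *If $A$ is defined on a subspace $T'\subset T$ and extended by zero, then $E_{q|T'}(A)\le E_q(A)$.*

*Proof.* By Takagi's factorization, $q=\operatorname{diag}(\lambda_i)$ in some unitary basis. Then
$$E_q(A)=\sum_{i<j}|\lambda_iA_{ij}-\lambda_jA_{ji}|^2\le\sum_{i<j}(\lambda_i^2+\lambda_j^2)(|A_{ij}|^2+|A_{ji}|^2),$$
which proves (a). Part (b) is clear from the formula in an eigenbasis. ∎

**Lemma 2.** *On $\mathrm{Gr}(2,k+2)$, $k\ge2$, with tangent space $\mathbb C^2\otimes\mathbb C^k$, the form $QB$ has eigenvalues $0,\,2,\,k,\,k+2$. They occur, respectively, on*
$$\mathbb R I,\qquad \mathcal H_2\otimes I,\qquad I\otimes \mathcal H_k,\qquad \mathcal H_2\otimes \mathcal H_k,$$
*where $\mathcal H_r$ is the space of traceless Hermitian $r\times r$ matrices.*

*Proof.* These are inequivalent irreducible representations of the isotropy group, so $QB$ is scalar on each and they are $QB$-orthogonal. The components of $h$ are the $2\times2$ minors. For distinct coordinate vectors, $R_{i\bar ij\bar j}$ is thus 1 if they share a row or a column, and 0 otherwise. So on diagonal matrices $QB$ is the Laplacian of the Cartesian product of the complete graphs $K_2$ and $K_k$. This gives the four values. ∎

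## 3. Normal bundles and the proof of Theorem A

Rational curves were used in [NWZ] under strict positivity. The new point here is the treatment of the equality case.

Let $P$ be the orthogonal projection onto the span of orthonormal vectors $e_1,\dots,e_k$. Then $QB(P)=\sum_{i\le k<j}R_{i\bar ij\bar j}$.

Suppose that $QB\ge0$ and $QB(P)=0$. For a unit vector $v\in\ker P$, let $P_v$ be the projection onto $\mathbb Cv$. The function $t\mapsto QB(P+tP_v)$ has a minimum at $0$. Differentiating there gives
$$\sum_{i\le k}R(e_i,\bar e_i,v,\bar v)=0.\tag{3}$$

Let $f:Z\to M$ be holomorphic, and let $S\subset f^*TM$ be a holomorphic subbundle with second fundamental form $\beta$. The quotient $N\cong S^\perp$ has curvature [Kb, Chapter I]
$$\Theta^N(X,\bar X,v,\bar v)=R(f_*X,\overline{f_*X},v,\bar v)+|\beta_X^*v|^2.\tag{4}$$

**Proposition 3.** *Let $(M^n,\omega)$ have $QB\ge0$.*

(a) *Let $Z$ be a compact connected complex submanifold of dimension $0<k<n$, with normal bundle $N$. Then $\int_Zc_1(N)\wedge\omega^{k-1}\ge0$, and the inequality is strict if $QB>0$. If equality holds, then $Z$ is totally geodesic and $N$ is polystable.*

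(b) *Every nonconstant holomorphic map $f:\mathbb P^1\to M$ has $\deg f^*TM\ge2$. If equality holds, then $f^*TM\cong\mathcal O(2)\oplus\mathcal O^{n-1}$.*

*Proof.* (a) Take $S=TZ$ and let $P$ be the projection onto $S$. Tracing (4) gives
$$\int_Zc_1(N)\wedge\omega^{k-1}=\frac1{2\pi k}\int_Z\big(QB(P)+|\beta|^2\big)\,\omega^k .$$
This proves the inequalities. In the equality case, $\beta=0$ and $QB(P)=0$. By (3) and (4), $N$ is then Hermitian–Einstein with constant zero. It is polystable by the Kobayashi–Lübke theorem [Kb, Chapter V].

(b) Let $S$ be the saturation of $df(T\mathbb P^1)$ in $f^*TM$. Then $\deg S=2+r$, where $r$ counts the zeros of $df$. By (4),
$$\operatorname{tr}\Theta^N(X,\bar X)=|f_*X|^2\,QB(P)+|\beta_X|^2\ge0,$$
so $\deg N\ge0$. If $\deg f^*TM=2$, then $r=0$, $\beta=0$ and $QB(P)=0$. Hence $f^*TM=S\oplus N$ holomorphically. By (3) and (4), $N$ is flat, and so it is trivial. ∎

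**Proof of Theorem A.** (1) By [CT1], $M$ is a simply connected Fano manifold with $b_2=1$. By Proposition 3(b), all rational curves have anticanonical degree at least 2. Suppose that one has degree 2.

We use standard facts on families of rational curves [Ko, II.1.7, II.2.11–2.15, II.3.5.4]. Let $V$ be a component of the normalized space of rational curves that contains this curve. Let $\mathcal U\to V$ be the universal $\mathbb P^1$-bundle.

A curve of minimal degree cannot degenerate to a reducible or multiple cycle, so $V$ is projective. By Proposition 3(b), *every* member of $V$ is free. Hence $V$ is smooth of dimension $n+2-3=n-1$, and the evaluation map $\mathcal U\to M$ is smooth.

This map is proper of relative dimension zero, so it is a finite étale cover. Since $M$ is simply connected, it is an isomorphism. Thus $M$ is a $\mathbb P^1$-bundle over a projective manifold of positive dimension. This contradicts $b_2=1$.

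(2) A Fano $n$-fold on which every rational curve has anticanonical degree at least $n$ is a projective space or a quadric [DH]. Now apply (1). The same argument gives $\mathbb P^2$ when $n=2$.

(3) Each compact de Rham factor of dimension at least 2 has $QB\ge0$. So the compact factors are among $\mathbb P^1,\mathbb P^2,\mathbb P^3,\mathbb Q^3$, and the decomposition of [CT1] gives the list.

The cases without a disc are realized by products of Hermitian symmetric spaces and flat tori. For the other two, let $F$ be $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$ with its symmetric metric satisfying $\mathrm{Ric}=g$. Let $C$ be a compact curve with $\mathrm{Ric}=-g$. In formula (1) for $F\times C$, the terms involving the off-diagonal block of $A$ cancel. This leaves $QB(A)=QB^F(A_{FF})\ge0$. ∎

## 4. Proof of Theorem B

### 4.1. Normal form

The compact group $Sp(m)\times U(1)$ acts isometrically on $Y_m$. Any $U\in Y_m$ contains a unit vector $u_1\perp e_0$, which we may move to $e_1$. A unit vector $u_2\in U$ orthogonal to $u_1$ is also orthogonal to $f_1$, by isotropy. So we may assume
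$$u_1=e_1,\qquad u_2=ce_2+se_0,\qquad c,s\ge0,\quad c^2+s^2=1 .$$
Take the unitary basis
$$(v_1,\dots,v_{2m-1})=(f_1,\ f_2,\ -se_2+ce_0,\ e_3,f_3,\dots,e_m,f_m)$$
of $U^\perp$. Nearby planes are spanned by $u_1+\sum x_iv_i$ and $u_2+\sum y_iv_i$. Up to signs, their Plücker coordinates are $1$, $x_i$, $y_i$ and $D_{ij}=x_iy_j-x_jy_i$ for $i<j$. The equation of $Y_m$ is
$$y_1-cx_2+sD_{23}+\mu=0,\qquad \mu=D_{45}+D_{67}+\dots+D_{2m-2,2m-1},$$
with $\mu=0$ when $m=2$. Thus $Y_m$ is smooth, with tangent space $T=\{y_1=cx_2\}$. Put
$$a=\frac1{1+c^2}\in[\tfrac12,1],\qquad b=1-a .$$
Up to signs, the components of $h$ are the restrictions to $T$ of the $D_{ij}$ and of
$$q=\sqrt a\,(sD_{23}+\mu).$$

### 4.2. The fivefold

Let $m=2$. Define unitary coordinates $w_0,\dots,w_4$ on $T$ by
$$x_2=\sqrt a\,w_0,\quad y_1=\sqrt b\,w_0,\quad x_1=w_1,\quad y_2=w_2,\quad x_3=w_3,\quad y_3=w_4 .$$
Then
$$D_{12}=w_1w_2-\sqrt{ab}\,w_0^2,\qquad D_{13}=w_1w_4-\sqrt b\,w_0w_3,\qquad D_{23}=\sqrt a\,w_0w_4-w_2w_3 .$$
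Write $d_{ij}=A_{ii}-A_{jj}$. Since $1+as^2=2a$, formula (2) becomes
$$QB(A)=\sum_{i<j}\big(d_{ij}^2+10|A_{ij}|^2\big)-E_{D_{12}}-E_{D_{13}}-2aE_{D_{23}} .$$
Put
$$[u,v]_t=|u+tv|^2+|tu+v|^2=(1+t^2)(|u|^2+|v|^2)+4t\operatorname{Re}(u\bar v).$$
The definition of $E$ gives
$$\begin{aligned}
E_{D_{12}}={}&d_{12}^2+[A_{10},A_{02}]_{2\sqrt{ab}}+\sum_{j=3,4}\big(4ab|A_{0j}|^2+|A_{1j}|^2+|A_{2j}|^2\big),\\
E_{D_{13}}={}&d_{14}^2+b\,d_{03}^2+[A_{04},A_{13}]_{\sqrt b}+[A_{10},A_{34}]_{\sqrt b}\\
&+b|A_{02}|^2+b|A_{23}|^2+|A_{12}|^2+|A_{24}|^2,\\
E_{D_{23}}={}&d_{23}^2+a\,d_{04}^2+[A_{03},A_{24}]_{\sqrt a}+[A_{02},A_{34}]_{\sqrt a}\\
&+a|A_{10}|^2+a|A_{14}|^2+|A_{12}|^2+|A_{13}|^2 .
\end{aligned}$$
Collecting terms, we get
$$\begin{aligned}
QB(A)={}&\Phi+(9-2a)|A_{12}|^2+(8+a)|A_{23}|^2+(9-2a^2)|A_{14}|^2\\
&+H_1(A_{03},A_{24})+H_2(A_{04},A_{13})+H_3(A_{10},A_{02},A_{34}).
\end{aligned}$$
Here
$$\Phi=d_{01}^2+d_{13}^2+d_{02}^2+d_{24}^2+d_{34}^2+a\,d_{03}^2+(1-2a^2)d_{04}^2+(1-2a)d_{23}^2,$$
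and the $H_i$ are the Hermitian forms with matrices
$$H_1=\begin{pmatrix}10-6a+2a^2&-4a^{3/2}\\-4a^{3/2}&8-2a-2a^2\end{pmatrix},\qquad
H_2=\begin{pmatrix}8-3a+4a^2&-2\sqrt b\\-2\sqrt b&7-a\end{pmatrix},$$
$$H_3=\begin{pmatrix}7-3a+2a^2&-4\sqrt{ab}&-2\sqrt b\\-4\sqrt{ab}&8-5a+2a^2&-4a^{3/2}\\-2\sqrt b&-4a^{3/2}&8-a-2a^2\end{pmatrix}.$$

The diagonal entries of $H_1$ are at least 6 and 4, and its off-diagonal entry has modulus at most 4. So $H_1>0$. Also $H_2>0$, by diagonal dominance.

The cross terms of $H_3(u,v,w)$ are bounded in modulus by
$$(4a|u|^2+4b|v|^2)+(|u|^2+4b|w|^2)+(4a|v|^2+4a|w|^2)\le5|u|^2+4|v|^2+4|w|^2 .$$
Its diagonal entries exceed $5,4,4$ respectively, so $H_3>0$.

Finally, we use the identities
$$d_{02}^2+d_{34}^2-d_{04}^2-d_{23}^2=-2d_{03}d_{24},\qquad d_{01}^2+d_{13}^2=\tfrac12d_{03}^2+\tfrac12(d_{01}-d_{13})^2 .$$
They give
$$\Phi=(d_{03}-d_{24})^2+\tfrac12(d_{01}-d_{13})^2+(a-\tfrac12)d_{03}^2+2(1-a^2)d_{04}^2+2(1-a)d_{23}^2 .$$
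This is nonnegative because $\frac12\le a\le1$. Hence $Y_2$ has $QB\ge0$.

### 4.3. The case $m\ge3$

Write $T=T_0\oplus T_1$. Here $T_0$ is the five-dimensional space above, and $T_1=\mathbb C^2\otimes\mathbb C^{2m-4}$ has coordinates $x_i,y_i$ for $i\ge4$.

The reflection $I\oplus(-I)$ preserves each component of $h$ up to sign. Therefore $QB(A)=QB(A')+QB(A'')$, where $A'=A_0\oplus A_1$ is the block diagonal part of $A$ and $A''=A-A'$.

Compute $QB(A')$ in an eigenbasis adapted to the splitting.

* Pairs in $T_0$ contribute the form of §4.2 evaluated on $A_0$, which is nonnegative.
* On mixed pairs $q$ vanishes. So their bisectional curvature is that of the Grassmannian, which is nonnegative.
* Pairs in $T_1$ contribute $QB^{\mathrm{Gr}(2,2m-2)}(A_1)-aE_\mu(A_1)$. All singular values of $\mu$ on $T_1$ are 1. By Lemmas 1 and 2, this contribution is at least $(2-2a)|A_1^\circ|^2\ge0$, where $A_1^\circ$ is the traceless part of $A_1$.

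Now extend $A''$ by zero to the tangent space $\mathbb C^2\otimes\mathbb C^{2m-1}$ of $G=\mathrm{Gr}(2,2m+1)$. It is block off-diagonal for the splitting $\mathbb C^{2m-1}=\mathbb C^3\oplus\mathbb C^{2m-4}$. So it is orthogonal to $\mathbb RI\oplus(\mathcal H_2\otimes I)$, and Lemma 2 gives $QB^G(A'')\ge(2m-1)|A''|^2$.

The singular values of $q$ are at most 1. Applying (2) to both $Y_m$ and $G$, and using Lemma 1, we obtain
$$QB(A'')\ge QB^G(A'')-|A''|^2-E_q(A'')\ge(2m-4)|A''|^2\ge0 .$$
Thus $Y_m$ has $QB\ge0$.

### 4.4. Non-homogeneity and the obstruction to $QB>0$

Let $Z=\{U: e_0\in U\}$. It is a linear $\mathbb P^{2m-1}$ contained in $Y_m$. Let $H$ be its hyperplane class.

In $G$, the submanifold $Z$ is the transverse zero locus of the section $e_0$ of the universal quotient bundle. On $Z$ the tautological subbundle is $\mathcal O\oplus\mathcal O(-1)$, so $c(N_{Z/G})=(1-H)^{-1}$. Since $N_{Y_m/G}=\mathcal O(1)$, the bundle $N=N_{Z/Y_m}$ satisfies
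$$c(N)=(1-H^2)^{-1},\qquad c_1(N)=0,\qquad c_2(N)=H^2\ne0 .$$
By Proposition 3(a), no Kähler metric on $Y_m$ has $QB>0$.

If $Y_m$ were homogeneous, $N$ would be globally generated. Choose sections that form a basis at one point. Their wedge is a nonzero section of $\det N=\mathcal O$, so it vanishes nowhere. Then $N$ is trivial, contradicting $c_2(N)\neq0$. This proves Theorem B. ∎

**Remark.** A smooth hyperplane section of $Y_2$ admits no Kähler metric with $QB\ge0$, so it is not a four-dimensional counterexample. Indeed, it meets $Z$ in a plane whose normal bundle $N'$ has rank 2, $c_1=0$ and $c_2=1$. By Proposition 3(a), $N'$ would be polystable, and hence stable since it is not trivial. Then $h^0(N')=h^2(N')=0$, whereas Riemann–Roch gives $\chi(N')=1$.

## 5. Sections of the spinor tenfold: proof of Theorem C(1)

Let $e_1,\dots,e_5$ be a unitary basis of $\mathbb C^5$, and write $e_{ij}=e_i\wedge e_j$, and so on. On $\Lambda^*\mathbb C^5$, let $\varepsilon_j$ be exterior multiplication by $e_j$, and put
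$$\gamma_j=\varepsilon_j+\varepsilon_j^*,\qquad \gamma_j'=\sqrt{-1}\,(\varepsilon_j-\varepsilon_j^*).$$
These Clifford generators define a unitary action of $\mathrm{Spin}(10)$ on $\Delta=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$, which extends the natural action of $SU(5)$.

The spinor tenfold $\mathbb S\subset\mathbb P(\Delta)$ is the orbit of $[1]$. It has Picard group $\mathbb Z\cdot\mathcal O(1)$, index 8 and degree 12, and it has the dense chart
$$[\,1+x+\tfrac12x\wedge x\,],\qquad x\in\Lambda^2$$
(see [Ku]). Its second fundamental form at $[1]$ is therefore $h_0(x,y)=x\wedge y$. For $k=1,2$, let $q_k$ be the component of $h_0$ along $e_{k345}$.

**Lemma 4.** *For every nonzero Hermitian endomorphism $A$ of $\Lambda^2$,*
$$E_{h_0}(A)+E_{q_1}(A)+E_{q_2}(A)<8|A|^2 .$$

*Proof.* Under $SU(5)$, the Hermitian endomorphisms split into irreducible summands of dimensions 1, 24 and 75. The second consists of the derivations induced by traceless Hermitian matrices $B$ on $\mathbb C^5$. The form $E_{h_0}$ is scalar on each summand.

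On matrices diagonal in the basis $e_{ij}$, the form $E_{h_0}$ is the Laplacian of the Petersen graph. Its eigenvalues are $0,5,2$, with multiplicities $1,4,5$. These multiplicities are the dimensions of the diagonal parts of the three summands. Hence
$$E_{h_0}(A)\le5|A|^2,\tag{5}$$
with equality only if $A$ is induced by such a $B$.

Let $W=\langle e_3,e_4,e_5\rangle$ and split $\Lambda^2$ into
$$V_0=\mathbb Ce_{12},\qquad V_1=e_1\wedge W,\qquad V_2=e_2\wedge W,\qquad V_3=\Lambda^2W .$$
In the bases $(e_{k3},e_{k4},e_{k5})$ and $(e_{45},e_{53},e_{34})$, the form $q_k$ pairs $V_k$ with $V_3$ by the identity matrix. Its other blocks vanish. Writing $A_{ij}$ now for the blocks of $A$, we get
$$E_{q_k}(A)=|A_{kk}-A_{33}^t|^2+|A_{k3}-A_{k3}^t|^2+\sum_{l\ne k,3}\big(|A_{kl}|^2+|A_{3l}|^2\big).$$
In $E_{q_1}+E_{q_2}$, the off-diagonal blocks contribute at most $5\sum_{i<j}|A_{ij}|^2=\frac52\sum_{i\ne j}|A_{ij}|^2$. For the diagonal blocks,
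$$|A_{kk}-A_{33}^t|^2=3|A_{kk}|^2+\tfrac32|A_{33}|^2-\tfrac12|2A_{kk}+A_{33}^t|^2 .$$
Thus
$$E_{q_1}(A)+E_{q_2}(A)\le3|A|^2.\tag{6}$$
Equality forces $A$ to be block diagonal, with $A_{00}=0$ and $A_{11}=A_{22}=-\frac12A_{33}^t$.

Suppose equality holds in both (5) and (6). Since $A$ is block diagonal, $B=\operatorname{diag}(b_1,b_2,C)$ with $C$ acting on $W$. We have $b_1+b_2=A_{00}=0$, so $\operatorname{tr}C=0$. Then $A_{kk}=b_kI+C$ and $A_{33}=-C^t$. It follows that $b_kI+C=\frac12C$. Taking traces gives $b_k=0$, and then $C=0$. So $A=0$. ∎

**Lemma 5.** *There is a two-dimensional subspace $L_2\subset\Delta$ such that*
$$|\langle\psi,\ell\rangle|^2\le\tfrac12|\psi|^2|\ell|^2\qquad\text{for all }[\psi]\in\mathbb S,\ \ell\in L_2.\tag{7}$$

*Proof.* On the dense chart, and hence on $\mathbb S$,
$$\psi_\emptyset\psi_{1234}=\psi_{12}\psi_{34}-\psi_{13}\psi_{24}+\psi_{14}\psi_{23}.$$
So $2|\psi_\emptyset\psi_{1234}|\le\sum_{i<j\le4}|\psi_{ij}|^2$, and $|\psi_\emptyset+\psi_{1234}|^2\le|\psi|^2$. This is (7) for the unit vector $\phi=(1+e_{1234})/\sqrt2$.

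Let $\phi'=\gamma_1\gamma_5\phi=(e_{15}+e_{2345})/\sqrt2$ and $L_2=\langle\phi,\phi'\rangle$. The elements
$$t_0+t_1\gamma_5\gamma_5'+t_2\gamma_1\gamma_5+t_3\gamma_1\gamma_5',\qquad t_j\in\mathbb R,\quad \textstyle\sum t_j^2=1,$$
form a subgroup $\mathrm{Spin}(3)\subset \mathrm{Spin}(10)$. Since $\gamma_5'\phi=\sqrt{-1}\gamma_5\phi$, such an element sends $\phi$ to
$$(t_0+\sqrt{-1}t_1)\phi+(t_2+\sqrt{-1}t_3)\phi'.$$
So every unit vector of $L_2$ lies in the orbit of $\phi$, and (7) follows. ∎

Let $L\subset L_2$ have dimension $c\in\{1,2\}$, and put $M=\mathbb S\cap\mathbb P(L^\perp)$. Move a given point of $M$ to $[1]$ by $\mathrm{Spin}(10)$. The translated space $L$ still satisfies (7), and it lies in $\Lambda^2\oplus\Lambda^4$.

Every point of $\mathbb P(\Lambda^4)$ lies on $\mathbb S$, because it is an $SU(5)$-translate of $[e_{1234}]=[\gamma_1\gamma_2\gamma_3\gamma_4\cdot1]$. By (7), the $\Lambda^4$-component of a unit vector of $L$ therefore has squared norm at most $\frac12$.

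Diagonalizing this squared norm on $L$ gives a unitary basis
$$\ell_k=\cos\theta_k\,\tau_k+\sin\theta_k\,\eta_k,\qquad 0\le\theta_k\le\pi/4,\quad 1\le k\le c,$$
with the $\tau_k\in\Lambda^2$ orthonormal and the $\eta_k\in\Lambda^4$ orthonormal. Using $SU(5)$, we arrange that $\eta_k=e_{k345}$. In the chart, $M$ is then given by
$$\langle x,\tau_k\rangle=-\tfrac12\tan\theta_k\;q_k(x,x),\qquad 1\le k\le c.$$

So $M$ is smooth of dimension $n=10-c$. Its second fundamental form consists of the restrictions of $h_0$ and of the forms $-\tan\theta_k\,q_k$, where $\tan\theta_k\le1$. By (2), Lemma 1(b) and Lemma 4, every nonzero traceless $A$ satisfies
$$QB(A)>(n-8)|A|^2\ge0 .$$

By the Lefschetz theorem and adjunction, $M$ has Picard number 1, index $n-2$ and degree 12. We compare with the classification of C-spaces with $b_2=1$ by marked Dynkin diagrams.

* In dimension 8 these are $\mathbb P^8$, $\mathbb Q^8$ and $\mathrm{Gr}(2,6)$, of degrees $1,2,14$.
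* In dimension 9 they are $\mathbb P^9$, $\mathbb Q^9$, $\mathrm{Gr}(3,6)$ and $\mathrm{OG}(2,8)$, of indices $10,9,6,5$.

So $M$ is not homogeneous. ∎

**Remark.** The ninefold and the manifolds $Y_m$ have non-reductive automorphism groups [P, BFM]. By Matsushima's theorem they have no Kähler–Einstein metric. Thus even $QB>0$ does not imply the existence of a Kähler–Einstein metric.

## 6. Fermat hypersurfaces: proof of Theorem C(2) and (3)

Let $M=\{\sum_{i=1}^Nz_i^d=0\}$, where $N=n+2$, and put $k=d-1\ge2$. At a point $[z]\in M$ with $|z|=1$, set
$$p_i=|z_i|^2,\qquad\sigma=\sum_ip_i^{k}.$$
The unit normal is $\nu=\sigma^{-1/2}(\bar z_i^{\,k})_i$, the tangent space is $T=\{z,\nu\}^\perp$, and
$$h(X,Y)=-k\,\sigma^{-1/2}\sum_iz_i^{k-1}X_iY_i .$$
Let $\Lambda=\lambda_1^2+\lambda_2^2$, where $\lambda_1,\lambda_2$ are the two largest singular values of $h$. By (2) and Lemma 1(a), it suffices to prove $\Lambda<n$.

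Let $X,Y\in T$ be the first two vectors of a Takagi basis, and put $\pi_i=|X_i|^2+|Y_i|^2$. Then
$$\Lambda=|h(X,\cdot)|^2+|h(Y,\cdot)|^2\le\frac{k^2}{\sigma}\sum_ip_i^{k-1}\pi_i.\tag{8}$$
Since $X,Y,\nu$ are orthonormal,
$$\sum_i\pi_i=2,\qquad 0\le\pi_i\le1-|\nu_i|^2.\tag{9}$$

**Arbitrary degree.** Hölder's inequality and (9) give $\sum p_i^{k-1}\pi_i\le2^{1/k}\sigma^{1-1/k}$. Also $\sigma\ge N^{1-k}$. With $t=N/2$, we obtain
$$\Lambda\le2k^2t^{1-1/k}.$$
The right side is less than $n=2(t-1)$ exactly when $k^{2k}<t(1-1/t)^k$. If $n\ge2k^{2k}+2k$, Bernoulli's inequality gives
$$t(1-1/t)^k\ge t-k>k^{2k}.$$
This proves $QB>0$ in case (3). In particular it covers cubics with $n\ge36$.

**Cubics.** Let $k=2$ and $r_i=p_i/\sqrt\sigma$. Then $|\nu_i|^2=r_i^2$ and $\sum r_i^2=1$. Put $u=\sum r_i\pi_i$ and $v=\sum r_i=\sigma^{-1/2}$. Inequality (8) reads $\Lambda\le4uv$.

We claim that
$$(r-\tfrac13)\pi\le(r-\tfrac17)^2\qquad\text{for } r\ge0,\quad 0\le\pi\le1-r^2.\tag{10}$$
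This is clear for $r\le\frac13$. Otherwise it suffices to take $\pi=1-r^2$. With $\epsilon=7r-\frac{10}3$, we have the identity
$$1029\Big[(r-\tfrac17)^2-(r-\tfrac13)(1-r^2)\Big]=\tfrac23+\tfrac{13}3\epsilon+(34+21r)\epsilon^2 .$$
The right side is positive because $(13/3)^2<4\cdot\frac23\cdot34$. This proves (10).

Summing (10) over $i$ and using (9) gives $u+\frac27v\le\frac53+\frac N{49}$. Hence
$$\Lambda\le4uv\le\frac72\Big(u+\frac27v\Big)^2\le\frac72\Big(\frac53+\frac{n+2}{49}\Big)^2 .$$
The last expression is less than $n$ at $n=14$, since $\frac{16}{49}<\frac13$. It is also less than $n$ at $n=47$, where it equals $\frac{224}9$. By convexity it is less than $n$ for $14\le n\le47$. Together with the previous case, this proves $QB>0$ for all $n\ge14$.

**The remaining assertions.** By compactness, $QB>0$ persists under small changes of the defining polynomial. A smooth hypersurface of degree and dimension at least 3 has finite automorphism group, and a general one has trivial automorphism group [MM]. In particular, none is homogeneous. For odd $n$,
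$$b_n=\frac{(d-1)^{n+2}-(d-1)}d>0,$$
whereas C-spaces have no odd cohomology. This completes the proof of Theorem C. ∎

## References

[BFM] C. Bai, B. Fu, L. Manivel, *On Fano complete intersections in rational homogeneous varieties*, arXiv:1808.01549.

[CT1] A. Chau, L.-F. Tam, *On quadratic orthogonal bisectional curvature*, J. Differential Geom. 92 (2012), 187–200; arXiv:1108.6252.

[CT2] A. Chau, L.-F. Tam, *Kähler C-spaces and quadratic bisectional curvature*, J. Differential Geom. 94 (2013), 409–468.

[DH] T. Dedieu, A. Höring, *Numerical characterisation of quadrics*, Algebraic Geometry 4 (2017), 120–135.

[GZ] H.-L. Gu, Z.-H. Zhang, *An extension of Mok's theorem on the generalized Frankel conjecture*, arXiv:0709.4086.

[Kb] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

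[Ku] A. Kuznetsov, *On linear sections of the spinor tenfold, I*, arXiv:1801.00037.

[LP] X. Li, P. Petersen, *Holomorphic sectional curvature and the Calabi operator on Kähler C-spaces*, arXiv:2611.07402.

[LWZ] Q. Li, D. Wu, F. Zheng, *An example of compact Kähler manifold with nonnegative quadratic bisectional curvature*, Proc. Amer. Math. Soc. 141 (2013), 2117–2126.

[MM] H. Matsumura, P. Monsky, *On the automorphisms of hypersurfaces*, J. Math. Kyoto Univ. 3 (1964), 347–361.

[NWZ] L. Ni, Q. Wang, F. Zheng, *Manifolds with positive orthogonal Ricci curvature*, Amer. J. Math. 143 (2021); arXiv:1806.10233.

[NZ] L. Ni, F. Zheng, *Kähler manifolds and cross quadratic bisectional curvature*, J. Eur. Math. Soc. 27 (2025), 1715–1738.

[P] B. Pasquier, *On some smooth projective two-orbit varieties with Picard number 1*, arXiv:0801.3534.

[W] X. Wang, *Splitting rigidity under nonnegative orthogonal Ricci curvature*, arXiv:2611.27864.
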